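\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title[The asymptotic cone of the solitons of Taub-NUT type]{The asymptotic cone of the K\"ahler-Ricci solitons of Taub-NUT type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Min's theorem on the asymptotic cone of the Apostolov-Cifarelli solitons of Taub-NUT type, for all values of the parameters. We first derive a two-sided bound for the metric from one partial fraction expansion. Then we estimate distances from below by a radial contraction, and from above by a path made of three straight segments. The argument also gives a rate of convergence.
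\end{abstract}
\maketitle

\section{Introduction}

Apostolov and Cifarelli \cite{AC} attach a complete steady gradient K\"ahler-Ricci soliton $(\C^n,g)$, said to be of Taub-NUT type, to each partition
\[
n=l+\sum_{j=1}^{l-1}d_j,\qquad l\geq 2,\quad d_j\geq 0,
\]
and each choice of real numbers $a\geq0$ and $\alpha_1<\dots<\alpha_l$. It is Ricci-flat when $a=0$. Min determined its asymptotic cone in \cite[Theorem 1.1]{Min}, and the purpose of this article is to give a simpler proof of that result. To state it, put
\begin{equation}\label{eq tau}
\kappa=2a+\sum_{j=1}^{l-1}\frac{d_j+1}{\alpha_l-\alpha_j},\qquad
\tau_j=\frac{1}{\kappa(\alpha_l-\alpha_j)}\quad(1\leq j\leq l-1).
\end{equation}
The torus $\mathbb{T}^{l-1}$ acts on $\C^{n-1}=\prod_{j=1}^{l-1}\C^{d_j+1}$ by scalar multiplication on each factor. Let $\Lambda\subset\mathbb{T}^{l-1}$ be the closure of the group generated by $\tau=(e^{2\pi\sqrt{-1}\tau_j})_{j}$.

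\begin{theorem}[Min]\label{theorem main}
For any base point $o$, the spaces $(\C^n,\lambda^2g,o)$ converge in the pointed Gromov-Hausdorff sense, as $\lambda\to0$, to the cone
\[
\cone=\Big(\prod_{j=1}^{l-1}\C^{d_j+1}\Big/\Lambda\Big)\times\R
\]
with its quotient Euclidean distance, based at the origin. Thus $\cone$ is the unique asymptotic cone of $(\C^n,g)$.
\end{theorem}

Our proof gives slightly more. For instance, when $\Lambda$ is finite, the balls of radius $R$ in $(\C^n,g)$ and in $\cone$ are at Gromov-Hausdorff distance $O(R^{2/3})$.

The only earlier proof that we know is Min's. It uses a series of Vandermonde identities to find Euclidean coordinates for a flat model of $g$. It then divides $\C^n$ into a region where $g$ is close to the model and a thin region where it is not. Starting from a distance estimate of \cite{AC}, it compares several radius functions, analyses the geometry of the thin region, and follows geodesics through the two regions case by case.

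We keep Min's model. The functions $r_j$ and $s$ below, the description of the model as the outside of a paraboloid modulo a screw motion, and the approximation of $\Lambda$ by powers of $\tau$ all come from \cite[Sections 3 and 4]{Min}, where local flatness is traced to \cite[Proposition 17]{ACG}. We prove what we need about them, and use no result of \cite{Min}.

The simplification has two parts. In Section \ref{section flat} we treat the coordinates of Apostolov and Cifarelli as confocal paraboloidal coordinates. The classical orthogonality argument for confocal quadrics, which goes back to Jacobi \cite{Jacobi}, then replaces the Vandermonde identities and handles the radial and angular parts of $g$ together. It leads to a two-sided bound for $g$ (Proposition \ref{proposition bounds}) which also holds in the thin region. In Section \ref{section cone} we obtain the distances from this bound alone. Its lower half says that moving every point towards the axis of the paraboloid by about $\sqrt R$ does not increase lengths at scale $R$. Its upper half controls a path of three segments which goes around the paraboloid. No decomposition of the manifold and no prior distance estimate is needed. From \cite{AC} we take only the construction of the metric, recalled in Section \ref{section soliton}.

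We do not revisit the further results of \cite{Min} on curvature decay and crepant resolutions in the case $l=2$, $a=0$, and we do not claim that the exponent $2/3$ is optimal. We also leave open whether the method applies to the metrics on vector bundles constructed by Cifarelli \cite{Cif}.

\section{The soliton of Taub-NUT type}\label{section soliton}

We recall the construction of \cite{AC}, with the normalization of \cite[Section 2]{Min}. Set $d_l=0$, and let $\xi=(\xi_1,\dots,\xi_l)$ range over
\[
\mathring D=(-\infty,\alpha_1)\times(\alpha_1,\alpha_2)\times\dots\times(\alpha_{l-2},\alpha_{l-1})\times(\alpha_l,+\infty).
\]
Consider the polynomials
\[
p_{nc}(t)=\prod_{i=1}^l(t-\xi_i),\qquad Q(t)=\prod_{j<l}(t-\alpha_j),\qquad P(t)=\prod_{j<l}(t-\alpha_j)^{d_j+1},
\]
together with $p_c=P/Q$ and $q=(P'+2aP)/p_c$. Then
\begin{equation}\label{eq q}
q(\alpha_j)=(d_j+1)Q'(\alpha_j)\quad(j<l),\qquad q(\alpha_l)=\kappa Q(\alpha_l).
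\end{equation}
Let $F_i=P$ for $i<l$, and $F_l(t)=P(t)-e^{2a(\alpha_l-t)}P(\alpha_l)$.

The metric is first defined on
\[
M^0=\mathring D\times\prod_{j<l}\mathbb{S}^{2d_j+1}\times\R/2\pi\mathbb{Z},
\]
whose points we write as $(\xi,\zeta_1,\dots,\zeta_{l-1},\phi)$. The round metric of the unit sphere $\mathbb{S}^{2d_j+1}\subset\C^{d_j+1}$ is $\eta_j^2+h_j$. Here $\eta_j=\operatorname{Im}(\bar\zeta_j\cdot d\zeta_j)$, and $h_j$ is the pull-back of the Fubini-Study metric of holomorphic sectional curvature $4$ (so $h_j=0$ if $d_j=0$). Put $\eta_l=d\phi$ and define
\[
(\theta_1,\dots,\theta_l)=\sum_{j=1}^l\eta_jv_j,\qquad
v_j=\frac{2(d_j+1)}{q(\alpha_j)}\big((-1)^{k-1}\alpha_j^{l-k}\big)_{1\leq k\leq l}\in\R^l.
\]
Let $\vartheta_i=\sum_{k=1}^l\sigma_{k-1}(\hat\xi_i)\theta_k$, where $\sigma_{k-1}(\hat\xi_i)$ is the elementary symmetric polynomial of degree $k-1$ in the variables other than $\xi_i$. The metric is
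\begin{equation}\label{eq g}
g=\sum_{j<l}\frac{-4p_{nc}(\alpha_j)}{Q'(\alpha_j)}h_j
+\sum_{i=1}^l\left(\frac{p_c(\xi_i)p_{nc}'(\xi_i)}{F_i(\xi_i)}d\xi_i^2+\frac{F_i(\xi_i)}{p_c(\xi_i)p_{nc}'(\xi_i)}\vartheta_i^2\right).
\end{equation}
By \cite[Theorem 1.4 and its proof]{AC}, $M^0$ can be identified with the open subset $\prod_{j=1}^l(\C^{d_j+1}\setminus\{0\})$ of $\C^n$ so that $g$ extends to a smooth complete metric on $\C^n$. This extension is the soliton of Theorem \ref{theorem main}. We write $d_g$ for its distance.

\begin{remark}
In \cite{Min}, $v_j$ carries an extra sign $(-1)^{l-j+1}$ and $\tau_j$ an extra sign $(-1)^{l-j}$; our signs for $v_j$ are those of \cite{Cif}. Complex conjugation of the $j$-th factor reverses $\eta_j$, preserves $h_j$ and inverts the circle action on that factor. So the two conventions give isometric solitons and isometric cones.
\end{remark}

Below, $C$ denotes a positive constant which may change at each occurrence, but never depends on the scale $R$ or on the points being compared. We write $t_+=\max(t,0)$.

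\section{The comparison with the flat metric}\label{section flat}

\subsection{Paraboloidal coordinates}
For $j<l$, the signs of $p_{nc}(\alpha_j)$ and $Q'(\alpha_j)$ are opposite. Hence we have the partial fraction expansion
\begin{equation}\label{eq f}
f(t):=\frac{p_{nc}(t)}{Q(t)}=t-\alpha_l-s-\sum_{j<l}\frac{r_j^2}{4(t-\alpha_j)},
\end{equation}
where $s=\sum_{i=1}^l(\xi_i-\alpha_i)$ and $r_j=2\sqrt{-p_{nc}(\alpha_j)/Q'(\alpha_j)}>0$. Let $\widetilde M^0$ be the cyclic cover of $M^0$ on which $\phi$ is real valued, and define on it
\[
z_j=r_je^{\sqrt{-1}\tau_j\phi}\zeta_j\in\C^{d_j+1},\qquad z=(z_1,\dots,z_{l-1}),\qquad u=\frac{2\phi}{\kappa}.
\]
On $\C^{n-1}\times\R\times\R$, with coordinates $(z,s,u)$, set
\[
g_0=|dz|^2+ds^2+du^2,\qquad \|z\|^2=\sum_{j<l}\frac{|z_j|^2}{4(\alpha_l-\alpha_j)},\qquad \mu=s+\|z\|^2.
\]
Note that $\mu=-f(\alpha_l)$ on $\widetilde M^0$.

\begin{lemma}\label{lemma coordinates}
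The map $(z,s,u)$ is a diffeomorphism from $\widetilde M^0$ onto
\[
\Omega=\{\mu>0,\ z_j\neq0\text{ for all }j\}.
\]
The deck group is generated by $(z,s,u)\mapsto(\tau z,s,u+4\pi/\kappa)$.
\end{lemma}
\begin{proof}
For any $s\in\R$ and $r_j>0$, the right-hand side of \eqref{eq f} increases from $-\infty$ to $+\infty$, with positive derivative, on each of the $l$ components of $\R\setminus\{\alpha_1,\dots,\alpha_{l-1}\}$. So it has one simple zero in each, and the last zero exceeds $\alpha_l$ exactly when $f(\alpha_l)<0$. Thus $\xi\mapsto(s,r_1,\dots,r_{l-1})$ is a diffeomorphism from $\mathring D$ onto $\{r_j>0,\ \mu>0\}$. Next, $u$ determines $\phi$, and then $z_j$ determines $\zeta_j$. The deck group is generated by $\phi\mapsto\phi+2\pi$.
\end{proof}

From now on we also regard $g$ as a metric on $\Omega$. Put
\[
r=|z|,\qquad \hat z=z/r,\qquad V=P(\xi_l)/F_l(\xi_l)>1.
\]

\begin{lemma}\label{lemma V}
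On $\Omega$ we have $ds^2+dr^2+V^{-1}r^2|d\hat z|^2\leq g\leq Vg_0$.
\end{lemma}
\begin{proof}
Consider the vector and the two $\R^l$-valued $1$-forms
\[
N(t)=\Big(1,\Big(\frac{r_j}{2(t-\alpha_j)}\Big)_{j<l}\Big),\quad
A=\big(ds,(dr_j)_{j<l}\big),\quad
B=\big(du,(r_j(\eta_j+\tau_jd\phi))_{j<l}\big).
\]
Polar coordinates on each $\C^{d_j+1}$ give $g_0=|A|^2+|B|^2+\sum_{j<l} r_j^2h_j$. By \eqref{eq f},
\begin{equation}\label{eq key}
f(t_1)-f(t_2)=(t_1-t_2)\,N(t_1)\cdot N(t_2).
\end{equation}
Since $f(\xi_i)=0$, the vectors $N(\xi_i)$ are pairwise orthogonal, and
\[
|N(\xi_i)|^2=f'(\xi_i)=\frac{p_c(\xi_i)p_{nc}'(\xi_i)}{P(\xi_i)}.
\]
Differentiating $f(\xi_i)=0$ gives $f'(\xi_i)\,d\xi_i=N(\xi_i)\cdot A$. For the angular part, we use $\sum_k(-1)^{k-1}\sigma_{k-1}(\hat\xi_i)t^{l-k}=p_{nc}(t)/(t-\xi_i)$, and then \eqref{eq q} and \eqref{eq key}:
\begin{align*}
\vartheta_i&=\sum_{j=1}^l\frac{2(d_j+1)}{q(\alpha_j)}\,\frac{p_{nc}(\alpha_j)}{\alpha_j-\xi_i}\,\eta_j\\
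&=\sum_{j<l}\frac{r_j^2\,\eta_j}{2(\xi_i-\alpha_j)}+\frac2\kappa N(\xi_i)\cdot N(\alpha_l)\,d\phi=N(\xi_i)\cdot B.
\end{align*}
The last equality holds because $\frac2\kappa N(\alpha_l)=(\frac2\kappa,(\tau_jr_j)_{j<l})$ by \eqref{eq tau}.

The vectors $\nu_i=N(\xi_i)/|N(\xi_i)|$ form an orthonormal basis of $\R^l$. The $i$-th term of the second sum in \eqref{eq g} is $(\nu_i\cdot A)^2+(\nu_i\cdot B)^2$ for $i<l$, and $V(\nu_l\cdot A)^2+V^{-1}(\nu_l\cdot B)^2$ for $i=l$. Therefore
\[
g=g_0+(V-1)(\nu_l\cdot A)^2-(1-V^{-1})(\nu_l\cdot B)^2.
\]
The upper bound follows from $(\nu_l\cdot A)^2\leq g_0$. Since $(\nu_l\cdot B)^2\leq g_0-|A|^2$ and $|A|^2\geq ds^2+dr^2$, we also get
\[
g\geq V^{-1}g_0+(1-V^{-1})(ds^2+dr^2)=ds^2+dr^2+V^{-1}(r^2|d\hat z|^2+du^2).\qedhere
\]
\end{proof}

\subsection{A two-sided bound}
The next proposition removes the coordinates $\xi_i$ from the problem.

\begin{proposition}\label{proposition bounds}
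There is $C_0>0$ such that, for all $R\geq1$, at the points of $\Omega$ where $|(z,s)|\leq R$ we have
\begin{equation}\label{eq bounds}
ds^2+dr^2+(r^2-C_0R)_+|d\hat z|^2\ \leq\ g\ \leq\ \Big(1+\frac{C_0R}{\mu}\Big)g_0.
\end{equation}
\end{proposition}
\begin{proof}
As $a\geq0$ and $\xi_l>\alpha_l$,
\[
1-V^{-1}=e^{2a(\alpha_l-\xi_l)}\frac{P(\alpha_l)}{P(\xi_l)}\leq\frac{\alpha_l-\alpha_1}{\xi_l-\alpha_1},
\qquad\text{so}\qquad V-1\leq\frac{\alpha_l-\alpha_1}{\xi_l-\alpha_l}.
\]
At $t_0=\alpha_1-|s|-r$, formula \eqref{eq f} gives $f(t_0)\leq-r+r/4<0$. Hence $\xi_1>t_0$, and $\alpha_l-\xi_1\leq CR$. The variables $\xi_2,\dots,\xi_{l-1}$ are bounded, so
\[
\mu=-p_{nc}(\alpha_l)/Q(\alpha_l)\leq CR\,(\xi_l-\alpha_l).
\]
It follows that $(V-1)\mu\leq CR$. Moreover $r^2\leq C\|z\|^2\leq C(\mu+R)$, whence
\[
r^2-V^{-1}r^2\leq C\big((V-1)\mu+R\big)\leq CR.
\]
Insert these two estimates in Lemma \ref{lemma V}.
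\end{proof}

\section{The asymptotic cone of the soliton}\label{section cone}

By Lemma \ref{lemma coordinates}, the map $(z,s,u)\mapsto(\Lambda z,s)$ descends to a map $\Phi:M^0\to\cone$. Let $|\Phi|=\sqrt{r^2+s^2}$ be the distance from $\Phi$ to the origin, and let $M_R=\{|\Phi|\leq R\}\subset M^0$.

By general position, a curve whose endpoints avoid finitely many linear subspaces of real codimension at least $2$ can be pushed off these subspaces, with fixed endpoints and an arbitrarily small change in length. In particular, $d_g$ is computed on $M^0$ by smooth curves in $M^0$. Since $g\geq ds^2+dr^2$, the function $|\Phi|$ is $1$-Lipschitz for $d_g$.

\begin{lemma}\label{lemma lower}
For $R\geq1$ and $x,y\in M_R$, we have
\[
d_\cone(\Phi(x),\Phi(y))\leq d_g(x,y)+C\sqrt R.
\]
\end{lemma}
\begin{proof}
The left-hand side is at most $2R$, so we may assume that $d_g(x,y)<2R$. Take a curve in $M^0$ from $x$ to $y$ of length $L<2R$. It stays in $M_{2R}$. Lift it to $\Omega$ and apply the Lipschitz map
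\[
\Psi(z,s,u)=\big((r-b)_+\hat z,\,s\big)\in\C^{n-1}\times\R,\qquad b=\sqrt{2C_0R}.
\]
Since $(r-b)_+^2\leq(r^2-b^2)_+$, the first inequality in \eqref{eq bounds} gives
\[
|d\Psi|^2\leq ds^2+dr^2+(r-b)_+^2|d\hat z|^2\leq g
\]
almost everywhere along the curve. So the image curve has Euclidean length at most $L$. Its endpoints project to points of $\cone$ within distance $b$ of $\Phi(x)$ and $\Phi(y)$. Hence $d_\cone(\Phi(x),\Phi(y))\leq L+2b$.
\end{proof}

\begin{lemma}\label{lemma upper}
Let $R\geq8$, and let $\tilde x,\tilde y\in\Omega$ be lifts of $x,y\in M^0$ with Euclidean norms at most $R$. Then
\[
d_g(x,y)\leq|\tilde x-\tilde y|+CR^{2/3}.
\]
\end{lemma}
\begin{proof}
Write $\tilde x=(z,s,u)$ and $\tilde y=(z',s',u')$, and let $\langle\cdot,\cdot\rangle$ be the real inner product of the norm $\|\cdot\|$. As $\dim_\R\C^{n-1}\geq2$, there is a vector $e$ with $\|e\|=1$ and $\langle e,z-z'\rangle=0$. Choose its sign so that $\langle e,z\rangle=\langle e,z'\rangle\geq0$, and put $w=(e,1,0)$. Then $|w|\leq C$, and
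\begin{equation}\label{eq push}
\mu(m+tw)\geq\mu(m)+t+t^2\qquad\text{for all }m\in[\tilde x,\tilde y],\ t\geq0.
\end{equation}
Let $H=R^{2/3}$ and consider the polygonal path
\[
\tilde x\ \longrightarrow\ \tilde x+Hw\ \longrightarrow\ \tilde y+Hw\ \longrightarrow\ \tilde y.
\]
It lies in an open Euclidean ball of radius $CR$ about the origin. On the part of $\Omega$ in this ball, \eqref{eq bounds} gives $g\leq\bar g:=(1+CR/\mu)g_0$.

On the first and last segments, \eqref{eq push} gives $\mu>t+t^2\geq t^{3/2}$. So each of them has $\bar g$-length at most
\[
C\int_0^H\big(1+R^{1/2}t^{-3/4}\big)\,dt\leq CR^{2/3}.
\]
On $[\tilde x,\tilde y]$ we have $\mu\geq-R$, so on the middle segment $\mu\geq H^2-R\geq\frac12R^{4/3}$. Its $\bar g$-length is therefore at most
\[
(1+CR^{-1/3})\,|\tilde x-\tilde y|\leq|\tilde x-\tilde y|+CR^{2/3}.
\]
The whole path lies in $\{\mu>0\}$, where $\bar g$ is smooth. Push it off the subspaces $\{z_j=0\}$, so that it lies in $\Omega$, and project it to $M^0$.
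\end{proof}

To choose good lifts, we measure how well the powers of $\tau$ fill $\Lambda$. Using the operator norm on $\C^{n-1}$, define
\[
\delta(K)=\max_{\chi\in\Lambda}\ \min_{k\in\mathbb{Z},\,|k|\leq K}|\chi-\tau^k|,\qquad E(R)=R^{2/3}+R\,\delta(R^{2/3}).
\]
The powers of $\tau$ are dense in the compact group $\Lambda$, so $\delta(K)$ decreases to $0$ as $K\to\infty$. Thus $E(R)=o(R)$ and $E(2R)\leq2E(R)$. If $\Lambda$ is finite, then $E(R)=R^{2/3}$ for large $R$.

\begin{theorem}\label{theorem rate}
Fix $o\in M^0$. For large $R$, the pointed Gromov-Hausdorff distance between the balls $B_g(o,R)\subset\C^n$ and $B_\cone(0,R)$ is at most $CE(R)$.
\end{theorem}
\begin{proof}
Let $x,y\in M_R$. Take lifts $\tilde x=(z,s,u)$ of $x$ and $(z',s',u')$ of $y$ with $u,u'\in[0,4\pi/\kappa]$. Choose $\chi\in\Lambda$ with $d_\cone(\Phi(x),\Phi(y))=|(z,s)-(\chi z',s')|$, and then an integer $k$ with $|k|\leq R^{2/3}$ and $|\chi-\tau^k|\leq\delta(R^{2/3})$. The point $\tilde y=(\tau^kz',s',u'+4\pi k/\kappa)$ is another lift of $y$, and
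\[
|\tilde x|,|\tilde y|\leq CR,\qquad|\tilde x-\tilde y|\leq d_\cone(\Phi(x),\Phi(y))+CE(R).
\]
Lemmas \ref{lemma lower} and \ref{lemma upper} now give
\begin{equation}\label{eq distortion}
\big|d_g(x,y)-d_\cone(\Phi(x),\Phi(y))\big|\leq CE(R)\qquad\text{for all }x,y\in M_R.
\end{equation}

Next, every point $(\Lambda z,s)$ of $B_\cone(0,R)$ is within $C\sqrt R$ of $\Phi(M^0)$. Indeed, increasing each $|z_j|$ by $C\sqrt R$ makes every $z_j$ nonzero and $\|z\|^2>R$, so that $\mu>0$.

Let $U=B_g(o,R)\cap M^0$, a dense subset of the ball. Since $|\Phi|$ is $1$-Lipschitz, $U\subset M_{2R}$ for large $R$. By \eqref{eq distortion}, on $M_{2R}$ the map $\Phi$ distorts distances by at most $CE(R)$, and in particular $\big|d_g(o,\cdot)-|\Phi|\big|\leq CE(R)$ there. Thus
\[
M_{R-CE(R)}\subset U\subset M_{R+CE(R)}.
\]
Together with the previous paragraph, this shows that $\Phi(U)$ is within Hausdorff distance $CE(R)$ of $B_\cone(0,R)$. As $\Phi(o)$ is at a fixed distance from the origin, the theorem follows.
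\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
The distance between two base points tends to zero after rescaling, so we may take $o\in M^0$. Fix $D>0$ and apply Theorem \ref{theorem rate} with $R=D/\lambda$. Since $\cone$ is invariant under dilations, the ball of radius $D$ in $(\C^n,\lambda^2g,o)$ is at pointed Gromov-Hausdorff distance at most $C\lambda E(D/\lambda)$ from $B_\cone(0,D)$. This tends to $0$ as $\lambda\to0$.
\end{proof}

\begin{example}
For $l=2$, formula \eqref{eq tau} gives $\tau_1=1/(n-1+2a(\alpha_2-\alpha_1))$. When $a=0$ the cone is $(\C^{n-1}/\mathbb{Z}_{n-1})\times\R$, which for $n=2$ is the cone $\R^3$ of the Taub-NUT metric. When $a(\alpha_2-\alpha_1)$ is irrational, $\Lambda$ is the whole circle, and for $n=2$ the cone is a half-plane.
\end{example}

\end{document}
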